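\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dU}{\dot U}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\ad}{\triangleright}
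\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Vector-valued Chevalley restriction at roots of unity and for Kac--Moody quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balagovi\'c determined which functions on the maximal torus are restrictions of equivariant $V$-valued functions on a quantum group, when the Lie algebra is complex semisimple, $q$ is not a root of unity, and $V$ is finite dimensional. We remove these hypotheses. For every symmetrizable Kac--Moody root datum, every commutative ring $k$, every $q\in k^\times$ and every integrable module $V$ over Lusztig's divided power form, we show that restriction is injective and give its image explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with Lie algebra $\fg$, maximal torus $H$ and Weyl group $W$. Write $\alpha_i$ for the simple roots, $s_i$ for the simple reflections, and $E_i,F_i$ for the Chevalley generators.

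The group form of Chevalley's theorem identifies the conjugation invariant functions $O(G)^G$ with $O(H)^W$. Khoroshkin, Nazarov and Vinberg \cite{KNV} treated equivariant functions on $\fg$ with values in a representation $V$. They found that $W$-equivariance no longer characterizes the restrictions, and that a divisibility condition must be added for each simple root. Balagovi\'c carried this result over to $G$ and then to the quantum group.

\begin{theorem}[\cite{Ba}]\label{old}
Suppose that $q\in\bC^\times$ is not a root of unity and that $V$ is a finite dimensional $U_q(\fg)$-module of type I. Then $\Res:(O_q(G)\otimes V)^{U_q(\fg)}\to O(H)\otimes V$ is injective, and $f$ lies in the image exactly when:
\begin{enumerate}
\item $f$ takes values in the zero weight space $V[0]$;
\item the unshifted action of the dynamical Weyl group fixes $f$;
\item $\prod_{j=1}^n(1-q_i^{2j}e^{\alpha_i})$ divides $E_i^n.f$ for all $i$ and $n$.
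\end{enumerate}
\end{theorem}

Some related results are known outside this range. For scalar functions and $q=1$, Lee \cite{Le} proved Chevalley's theorem for reductive groups over any ring; see \cite{Sh} for the Harish-Chandra homomorphism over any ring. Xiao and Zhu \cite{XZ} studied $(O(G)\otimes V)^G$ over fields of any characteristic. Their main results, a freeness theorem and a determinant formula, assume that $V$ has a good filtration. Etingof, Frenkel and Kirillov \cite{EFK} studied equivariant functions on complex affine groups through traces of intertwining operators. We know of no description of the image of $\Res$ for general $V$ at roots of unity or in Kac--Moody type.

We give one that covers all of these cases together. We use Lusztig's form of the quantum group, with divided powers $E_i^{(n)},F_i^{(n)}$. Section \ref{s3} defines a space $O_q(G,V)$ of regular $V$-valued functions on it, the subspace $O_q(G,V)^U$ of equivariant ones, and a space $O(H,V)$ of series $\sum v_\mu e^\mu$. In infinite type these are completed in the way that characters of integrable highest weight modules require. Our main result is:

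\begin{theorem}\label{main}
Fix a root datum of any symmetrizable Kac--Moody type. Let $k$ be any commutative ring, $q\in k^\times$ any unit, and $V$ any integrable module over $k$. Then $\Res:O_q(G,V)^U\to O(H,V)$ is injective, and $f\in O(H,V)$ lies in the image if and only if:
\begin{enumerate}
\item the coefficients of $f$ lie in $V[0]$;
\item for every $i$,
$$s_if=\sum_{n\ge0}(-q_i)^n\,\frac{1-e^{\alpha_i}}{1-q_i^{2n}e^{\alpha_i}}\,F_i^{(n)}E_i^{(n)}.f\,;$$
\item for every $i$ and $n\geq1$, the series $E_i^{(n)}.f$ is divisible by $\prod_{j=1}^n(1-q_i^{2j}e^{\alpha_i})$.
\end{enumerate}
In finite type, $O_q(G,V)=O_q(G)\otimes V$, and $O(H,V)$ may be replaced by $O(H)\otimes V$.
\end{theorem}

Theorem \ref{old} is a special case. No finiteness, flatness or good filtration hypothesis is placed on $V$. The divided powers matter: with $E_i^n$ in condition (3), the statement is false at roots of unity (Example \ref{example}). In the range of Theorem \ref{old}, on the other hand, condition (3) turns out to follow from the other two (Corollary \ref{redundant}). Setting $q=1$ gives the group version of the theorem of \cite{KNV} for all split reductive groups over all rings (Corollary \ref{classical}).

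The proof in \cite{Ba} uses the Peter--Weyl decomposition, and subtracts traces of intertwining operators from $f$ until a finite weight diagram is exhausted. The decomposition is lost at roots of unity, and the finiteness is lost in infinite type. We proceed differently. First we show that \emph{every} series with coefficients in $V[0]$ and support bounded above has a unique equivariant extension satisfying the same kind of bound. Next, the higher order Serre relations show that this extension is regular as soon as it is regular on each rank one subalgebra. Finally, we settle rank one by counting generators over $\bZ[q,q^{-1}]$. This is an algebraic counterpart of the argument of \cite{KNV}, where one extends $f$ to an open set and then excludes poles one simple root at a time. The proof does not use Theorem \ref{old}.

Section \ref{s2} rewrites Theorem \ref{old} in a form that makes sense integrally. Section \ref{s3} sets up the spaces in Theorem \ref{main}. Section \ref{s4} contains the results we need on the adjoint action and on Schur algebras. Section \ref{s5} proves the theorem and discusses special cases.

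\section{The restriction theorem when $q$ is not a root of unity}\label{s2}

Let $(a_{ij})$ be a generalized Cartan matrix of size $r$, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. A root datum consists of a lattice $P$ of finite rank, linearly independent $\alpha_1,\dots,\alpha_r\in P$, and linearly independent $h_1,\dots,h_r\in\Hom(P,\bZ)$, such that $\alpha_j(h_i)=a_{ij}$. The reflections $s_i\mu=\mu-\mu(h_i)\alpha_i$ generate $W$. Let $P_+$ be the set of dominant weights and $Q_+=\sum\bZ_{\ge0}\alpha_i$. Write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$. An \emph{$i$-string} is a coset $\mu+\bZ\alpha_i$. For $\fsl$ we always take $P=\bZ$, $\alpha=2$, $d=1$, omit the index, and put $y=e^\alpha$.

Put $\bA=\bZ[q,q^{-1}]$, $\bF=\mathbb{Q}(q)$, $q_i=q^{d_i}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. Quantum factorials and binomial coefficients are formed from $[n]$, and a subscript $i$ means that $q$ is replaced by $q_i$. The algebra $U_q(\fg)$ is defined over $\bF$, or over $\bC$ in the setting of Theorem \ref{old}. It has the usual generators $E_i,F_i,q^h$, and we put $K_i=q^{d_ih_i}$, $E_i^{(n)}=E_i^n/[n]_i!$ and $F_i^{(n)}=F_i^n/[n]_i!$. As in \cite{Ba},
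\begin{gather*}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,\\
S(E_i)=-E_iK_i^{-1},\qquad S(F_i)=-K_iF_i.
\end{gather*}
For $\lambda\in P_+$, let $L_\lambda$ be the simple module with highest weight vector $l_\lambda$ of weight $\lambda$.

In the setting of Theorem \ref{old}, taking matrix coefficients turns an element of $O_q(G)\otimes V$ into a linear map $\phi:U_q(\fg)\to V$. By \cite[Section 5]{Ba}, it is invariant when
$$u_{(3)}.\phi\big(S^{-1}(u_{(1)})\,x\,u_{(2)}\big)=\varepsilon(u)\phi(x)\qquad\text{for all }u,x.$$
The antipode axioms show that this is equivalent to $\phi(ux)=u_{(2)}.\phi(xu_{(1)})$, and in turn to
\begin{equation}\label{equiv}
\phi(u\ad x)=u.\phi(x),\qquad\text{where}\quad u\ad x=u_{(2)}\,x\,S(u_{(1)}).
\end{equation}
We call $\ad$ the adjoint action. On generators it is
\begin{equation}\label{adgen}
q^h\ad x=q^hxq^{-h},\qquad E_i\ad x=E_ix-K_ixE_iK_i^{-1},\qquad F_i\ad x=[F_i,\,xK_i].
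\end{equation}
The projection $1_\mu$ onto the weight space $\mu$ acts on each $L_\lambda$, so $\phi(1_\mu)$ is defined, and
\begin{equation}\label{res}
\Res\,\phi=\sum_{\mu\in P}\phi(1_\mu)\,e^\mu.
\end{equation}

We turn to the dynamical Weyl group of Etingof and Varchenko \cite{EV}. Its operators form a cocycle on $V[0]$, so invariance need only be checked for simple reflections. For $\fsl$ and $V=L_{2m}$, the invariance condition is computed in \cite[Section 5]{Ba} to be
\begin{equation}\label{product}
sf=\prod_{j=1}^m\frac{y-q^{2j}}{1-q^{2j}y}\;f.
\end{equation}
This formula refers to a decomposition of $V$ into simple modules. To avoid that, we use the operator
$$\cA_i=\sum_{n\ge0}(-q_i)^n\,\frac{1-e^{\alpha_i}}{1-q_i^{2n}e^{\alpha_i}}\,F_i^{(n)}E_i^{(n)}$$
on the zero weight space. This expression for the dynamical Weyl group is due to Dalipi and Felder \cite{DF}. We include the short verification.

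\begin{lemma}\label{A}
Let $\fg=\fsl$.
\begin{enumerate}
\item For $0\le t\le\lambda$, the operator $F^{(n)}E^{(n)}$ acts on $F^{(t)}l_\lambda$ by $\qb{t}{n}\qb{\lambda-t+n}{n}$.
\item The operator $\cA$ acts on $L_{2m}[0]$ by
\begin{equation}\label{pf}
\sum_{n=0}^m(-q)^n\,\frac{1-y}{1-q^{2n}y}\qb{m}{n}\qb{m+n}{n}=\prod_{j=1}^m\frac{y-q^{2j}}{1-q^{2j}y}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $t<n$, both quantities in (1) vanish. If $t\ge n$, use $E^{(n)}F^{(t)}l_\lambda=\qb{\lambda-t+n}{n}F^{(t-n)}l_\lambda$ and $F^{(n)}F^{(t-n)}=\qb{t}{n}F^{(t)}$.

By (1), $\cA$ acts on $L_{2m}[0]$ by the left side of \eqref{pf}. The right side divided by $1-y$ vanishes at infinity and has simple poles. In its partial fraction expansion, the coefficient of $(1-q^{2n}y)^{-1}$, for $0\le n\le m$, is
$$\frac{\prod_{j=1}^m(q^{-2n}-q^{2j})}{\prod_{0\le j\le m,\,j\ne n}(1-q^{2j-2n})}=q^n\,\frac{\prod_{j=1}^m[n+j]}{\prod_{0\le j\le m,\,j\ne n}[j-n]}=(-q)^n\qb{m}{n}\qb{m+n}{n}.$$
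This proves \eqref{pf}.
\end{proof}

Thus condition (2) of Theorem \ref{old} says that $s_if=\cA_if$ for all $i$, which is condition (2) of Theorem \ref{main}. After denominators are cleared, \eqref{pf} is an identity in $\bA[y]$, so it survives any specialization of $q$.

\section{The restriction theorem over an arbitrary ring}\label{s3}

Let $U^+$ and $U^-$ be the $\bA$-subalgebras of $U_q(\fg)$ generated by the $E_i^{(n)}$ and by the $F_i^{(n)}$, respectively. A \emph{monomial} is a product of these generators. Both algebras are graded by \emph{height}, where $E_i^{(n)}$ and $F_i^{(n)}$ have height $n$. Let $\dU$ be Lusztig's modified form over $\bA$ \cite[Chapter 23]{L1}. It is generated by orthogonal idempotents $1_\mu$, $\mu\in P$, and the elements
$$E_i^{(n)}1_\mu=1_{\mu+n\alpha_i}E_i^{(n)},\qquad F_i^{(n)}1_\mu=1_{\mu-n\alpha_i}F_i^{(n)}.$$
The space $\bF\otimes\dU$ is a $U_q(\fg)$-bimodule.

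Let $k$ be a commutative ring with a chosen unit $q$, that is, an $\bA$-algebra. A \emph{module} is a $k$-module $V=\bigoplus_{\mu\in P}V[\mu]$ with a $k$-linear action of $\dU$ in which $1_\mu$ is the projection onto $V[\mu]$. It is \emph{integrable} if for each $v\in V$ and each $i$ we have $E_i^{(n)}.v=F_i^{(n)}.v=0$ for all large $n$. Every module over $k$ is also a module over $\bA$, and ``linear'' will mean $\bA$-linear.

We use the following results of \cite{L1}.
\begin{itemize}
\item[(L1)] The height components of $U^\pm$ are free $\bA$-modules of finite rank. We have $\dU=\bigoplus_\mu U^-1_\mu U^+$, and $U^-1_\mu U^+\cong U^-\otimes U^+$. (See 14.4 and 23.2.)
\item[(L2)] The elements $E_i^{(a)}$ and $F_j^{(b)}$ commute if $i\ne j$, and
$$E_i^{(a)}F_i^{(b)}1_\mu=\sum_{t=0}^{\min(a,b)}\qb{a-b+\mu(h_i)}{t}_iF_i^{(b-t)}E_i^{(a-t)}1_\mu.$$
(See 23.1.3.)
\item[(L3)] For $i\ne j$ there are coefficients $\gamma_c\in\bA$, indexed by $0\le c\le\min(a,-na_{ij})$, with
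$$E_j^{(n)}E_i^{(a)}=\sum_c\gamma_c\,E_i^{(a-c)}E_j^{(n)}E_i^{(c)},\qquad F_i^{(a)}F_j^{(n)}=\sum_c\gamma_c\,F_i^{(c)}F_j^{(n)}F_i^{(a-c)}.$$
(These are the higher order Serre relations; see 7.1.5 and 7.1.7.)
\item[(L4)] The set of weights of an integrable module is $W$-invariant. (See 41.2.)
\item[(L5)] In finite type, for $\lambda\in P_+$, the $\bA$-module $U^-/\sum_i\sum_{n>\lambda(h_i)}U^-F_i^{(n)}$ is free of rank $\dim L_\lambda$. (See 14.3.2 and 14.4.11.)
\end{itemize}
For the description of the image, (L5) is needed only for $\fsl$, where it is obvious.

Formula \eqref{equiv} defines an action $\ad$ of $U_q(\fg)$ on $\bF\otimes\dU$. Call $x$ \emph{homogeneous} if $x\in1_\mu\dU1_\nu$ for some $\mu,\nu$; it then has weight $\mu-\nu$ for this action. Let $X$ be $E_i$ or $F_i$. The quantum binomial formula for $\Delta(X^{(n)})$ gives, for homogeneous $x$,
\begin{equation}\label{addiv}
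X^{(n)}\ad x=\sum_{a+b=n}c_{ab}\,X^{(a)}xX^{(b)},\qquad c_{ab}\in\pm q^{\bZ}.
\end{equation}
Hence $\dU$ is a module under $\ad$, and every two-sided ideal is a submodule. Apart from rank one, all we shall use about the $c_{ab}$ is that they are units.

\begin{definition}
A subset of $P$ is \emph{bounded} if it lies in a finite union of cones $\lambda-Q_+$. It is \emph{admissible} if it is bounded and meets every $i$-string, for every $i$, in a finite set. For a linear map $\phi:\dU\to V$, put
$$\wt\,\phi=\{\mu\in P\mid\phi(\dU1_\mu\dU)\ne0\}.$$
We call $\phi$ \emph{bounded} if $\wt\,\phi$ is bounded, \emph{regular} if $\wt\,\phi$ is admissible, and \emph{equivariant} if it is a homomorphism of modules $(\dU,\ad)\to V$.

Let $O_q(G,V)$ be the space of regular maps and $O_q(G,V)^U$ the subspace of equivariant ones. Let $O(H,V)$ be the space of formal series $\sum v_\mu e^\mu$, $v_\mu\in V$, with admissible support. The map $\Res:O_q(G,V)\to O(H,V)$ is given by \eqref{res}.
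\end{definition}

For example, take an integrable highest weight module $L$ over a field and an intertwining operator $\Phi:L\to L\otimes V$. Then $x\mapsto\Tr|_L(\Phi\circ x)$ belongs to $O_q(G,V)^U$. Proposition \ref{finite} compares our definition with the usual one in finite type.

Conditions (2) and (3) of Theorem \ref{main} are read one string at a time. For $f=\sum v_\mu e^\mu\in O(H,V)$ and an $i$-string $\beta$, put $f_\beta=\sum_{\mu\in\beta}v_\mu e^\mu$. This is a Laurent polynomial, that is, an element of $O(H)\otimes V$, where $O(H)=k[P]$. The reflection $s_i$ acts by $ve^\mu\mapsto ve^{s_i\mu}$, and $\dU$ acts on coefficients. Condition (3) asks for divisibility of each $E_i^{(n)}.f_\beta$ in $O(H)\otimes V$. Condition (2) asks that $s_if_\beta=\cA_if_\beta$. The sum $\cA_if_\beta$ is finite because $V$ is integrable. Its denominators can be inverted or cleared at will, since multiplication by $1-q_i^{2n}e^{\alpha_i}$ is injective on $O(H)\otimes V$. All three conditions are preserved by homomorphisms of integrable modules.

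\begin{example}\label{example}
Let $\fg=\fsl$, let $k$ be a field, and suppose that $q^2$ has finite order $\ell$. Put $m=2\ell$. Let $V$ be the dual Weyl module with basis $z_0,\dots,z_{2m}$, where $z_t$ has weight $2m-2t$ and
$$E^{(n)}.z_t=\qb{t}{n}z_{t-n},\qquad F^{(n)}.z_t=\qb{2m-t}{n}z_{t+n}.$$
The operator $F^{(n)}E^{(n)}$ acts on $V[0]=kz_m$ by $\qb{m}{n}\qb{m+n}{n}$. So by \eqref{pf}, $\cA$ acts by $(y^\ell-1)^2/(1-y^\ell)^2=1$. Since $E^{(m)}.z_m=z_0$, Theorem \ref{main} says that the image of $\Res$ consists of the $gz_m$ with $g$ symmetric and divisible by $(1-y^\ell)^2$. In particular, $f=z_m$ satisfies (1) and (2) but not (3).

Now suppose $\ell\ge2$, so that $E^n=0$ for $n\ge\ell$. The polynomial
$$g=e^{\ell-1}+e^{\ell-3}+\dots+e^{1-\ell}=e^{1-\ell}\prod_{j=1}^{\ell-1}(1-q^{2j}y)$$
is symmetric. Thus $gz_m$ satisfies the three conditions as they are written in Theorem \ref{old}, but it is not a restriction.
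\end{example}

\section{The adjoint action, Schur algebras and regular functions}\label{s4}

For $N\subseteq P$, let $\cI(N)$ be the two-sided ideal of $\dU$ generated by the $1_\mu$ with $\mu\in N$. By (L1), both $\dU1_\mu=U^-U^+1_\mu$ and $1_\mu\dU=1_\mu U^-U^+$ lie in $\sum_{\nu\ge\mu}U^-1_\nu U^+$. It follows that
\begin{equation}\label{ideal}
\cI(N)=\bigoplus_{\mu\in N}U^-1_\mu U^+\qquad\text{whenever }N+Q_+\subseteq N.
\end{equation}
Each $1_\lambda$ has weight $0$ for the adjoint action, so $u\mapsto u\ad1_\lambda$ is a homomorphism from the left module $\dU1_0$ to $(\dU,\ad)$.

\begin{proposition}\label{free}
Let $\Omega\subseteq P$ be bounded, with $\Omega-Q_+\subseteq\Omega$. Then
$$\bigoplus_{\lambda\in\Omega}\dU1_0\longrightarrow\dU/\cI(P\setminus\Omega),\qquad(u_\lambda)\mapsto\sum_\lambda u_\lambda\ad1_\lambda,$$
is an isomorphism of modules.
\end{proposition}

\begin{proof}
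Fix $\lambda$, and let $B_\lambda=\cI(\{\mu\ge\lambda\})/\cI(\{\mu>\lambda\})$. By \eqref{ideal}, $B_\lambda\cong U^-1_\lambda U^+$. We first show that $u\mapsto u\ad1_\lambda$ is a bijection $\dU1_0\to B_\lambda$. This is a version of Lusztig's identification of $\dU1_0$ with a tensor product of two Verma modules \cite[23.3]{L1}.

Give $u^-1_\lambda u^+\in B_\lambda$ and $u^-u^+1_0\in\dU1_0$ degree equal to the sum of the heights of $u^-$ and $u^+$. By (L1), the parts of degree at most $m$ in $B_\lambda$ and in $\dU1_0$ are free of the same finite rank.

In $B_\lambda$ we have $E_j^{(a)}1_\lambda=1_\lambda F_j^{(a)}=0$ for $a>0$. Let $u^+$ be a monomial, and let $\bar u^+$ be the same monomial read backwards. By \eqref{addiv}, $u^+\ad1_\lambda$ is a unit times $1_\lambda\bar u^+$. Left multiplication by $F_j^{(a)}$ raises the degree by $a$. Right multiplication by $F_j^{(b)}$ lowers it by $b$, as one sees from weights and the equality $1_\lambda\dU=1_\lambda U^+$ in $B_\lambda$. Hence, by \eqref{addiv} again, for a monomial $u^-$,
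$$(u^-u^+1_0)\ad1_\lambda=\text{unit}\cdot u^-1_\lambda\bar u^++\text{terms of lower degree}.$$
By induction on $m$, the map sends the part of degree at most $m$ onto the part of degree at most $m$. A surjection between free modules of the same finite rank is bijective, which proves the claim.

By \eqref{ideal}, $\dU/\cI(P\setminus\Omega)\cong\bigoplus_{\lambda\in\Omega}U^-1_\lambda U^+$. The element $u\ad1_\lambda$ has components only in the summands indexed by $\mu\ge\lambda$, and its component in the summand $\lambda$ is given by the bijection above. Only finitely many elements of $\Omega$ lie above a given $\lambda$, so surjectivity follows by downward induction. If $(u_\lambda)\ne0$, choose $\lambda$ minimal with $u_\lambda\ne0$. The image of $(u_\lambda)$ then has a nonzero component in the summand $\lambda$, which proves injectivity.
\end{proof}

\begin{corollary}\label{extend}
For any module $V$, $\Res$ is a bijection from the bounded equivariant maps $\dU\to V$ to the series with coefficients in $V[0]$ and bounded support.
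\end{corollary}

\begin{proof}
We have $\Hom_{\dU}(\dU1_0,V)=V[0]$. So for $\Omega$ as in Proposition \ref{free}, $\Res$ identifies the equivariant maps satisfying $\wt\,\phi\subseteq\Omega$ with $\prod_{\lambda\in\Omega}V[0]e^\lambda$. Now take the union over all such $\Omega$.
\end{proof}

For the rest of this section, assume that $\fg$ is of finite type. Let $\pi\subset P_+$ be a finite set that contains every dominant weight lying below one of its elements. The generalized $q$-Schur algebra is $S(\pi)=\dU/\cI(P\setminus W\pi)$. The next lemma is known; see \cite[Chapter 29]{L1} and \cite{Do}. We include a proof for this presentation over $\bA$.

\begin{lemma}\label{schur}
The $\bA$-module $S(\pi)$ is free of rank $\sum_{\lambda\in\pi}(\dim L_\lambda)^2$, and $\bF\otimes S(\pi)=\bigoplus_{\lambda\in\pi}\End\,L_\lambda$.
\end{lemma}

\begin{proof}
For $\lambda\in\pi$, the weights of $L_\lambda$ lie in $W\pi$. By the density theorem, $\bF\otimes S(\pi)$ therefore maps onto $\bigoplus_{\lambda\in\pi}\End\,L_\lambda$. It is enough to show that $S(\pi)$ is spanned over $\bA$ by $\sum_{\lambda\in\pi}(\dim L_\lambda)^2$ elements, since these must then be linearly independent.

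We use induction on $|\pi|$, the case $\pi=\emptyset$ being trivial. Let $\lambda$ be maximal in $\pi$, hence in $W\pi$. By \eqref{ideal}, the ideal of $S(\pi)$ generated by $1_\lambda$ is the image of $U^-1_\lambda U^+$. If $n>\lambda(h_i)$, then $s_i(\lambda-n\alpha_i)>\lambda$, so $\lambda-n\alpha_i\notin W\pi$. Thus $F_i^{(n)}1_\lambda=1_\lambda E_i^{(n)}=0$ in $S(\pi)$. By (L5) and its mirror image for $U^+$, the ideal is spanned by $(\dim L_\lambda)^2$ elements.

The quotient by this ideal is an integrable module under left multiplication, and $\lambda$ is not one of its weights. By (L4), all the $1_{w\lambda}$ vanish in it. So it is $S(\pi\setminus\{\lambda\})$, and the induction hypothesis applies.
\end{proof}

Put $O_q(G)=k\otimes_\bA\bigcup_\pi\Hom_\bA(S(\pi),\bA)$. The union is the span of the matrix coefficients of the modules that are free of finite rank over $\bA$. This is Lusztig's integral form of the quantized coordinate ring \cite{L2}. For $k=\bC$ and $q$ not a root of unity, $O_q(G)$ is the space of matrix coefficients of the $L_\lambda$, as in \cite{Ba}.

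\begin{proposition}\label{finite}
In finite type, $O_q(G,V)=O_q(G)\otimes V$, and $\Res$ maps this space into $O(H)\otimes V$.
\end{proposition}

\begin{proof}
Let $\phi$ be regular, and let $\cK$ be the largest two-sided ideal contained in its kernel. Then $\wt\,\phi$ is the set of weights of the left module $\dU/\cK$. This module is integrable, because its weights meet each string in a finite set. By (L4), $\wt\,\phi$ is $W$-invariant. A bounded $W$-invariant set is finite in finite type, so $\phi$ factors through some $S(\pi)$. Conversely, a map that factors through $S(\pi)$ is regular. Finally, $\Hom_\bA(S(\pi),V)=\Hom_\bA(S(\pi),\bA)\otimes_\bA V$ by Lemma \ref{schur}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Corollary \ref{extend} already gives injectivity and the necessity of (1). It also gives the only possible preimage of a series $f$ that satisfies (1). What remains is to show that this preimage is regular exactly when (2) and (3) hold.

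We begin with $\fsl$, where the admissible sets are the finite ones. Put $S_N=S(\{0,\dots,N\})$, regarded as a module under $\ad$. By Lemma \ref{schur}, it is free of rank
$$D_N=1^2+2^2+\dots+(N+1)^2.$$
In particular it has finitely many weights, so it is integrable.

\begin{lemma}\label{necessary}
Let $\fg=\fsl$. The Laurent polynomial $f_N=\sum_{|\mu|\le N}1_\mu e^\mu$, with coefficients in $S_N$, satisfies (1)--(3). Consequently, so does $\Res\,\phi$ for every regular equivariant $\phi$.
\end{lemma}

\begin{proof}
A regular equivariant $\phi$ factors through some $S_N$, and $\Res\,\phi$ is the image of $f_N$. So the second claim follows from the first. Condition (1) is clear.

The computation for (3) is the one in \cite[Section 5]{Ba}. By \eqref{adgen}, $E\ad(E^{n-1}1_\mu)=E^n1_\mu-q^{2n}E^n1_{\mu-2}$. We apply this $n$ times and cancel $[n]!$, which is allowed because $S_N$ is free. The result is
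\begin{equation}\label{div}
E^{(n)}\ad f_N=\prod_{j=1}^n(1-q^{2j}y)\cdot\sum_\mu E^{(n)}1_\mu\,e^\mu.
\end{equation}

Since $S_N$ is free, (2) may be checked over $\bF$. There $S_N$ becomes $\bigoplus_{\lambda\le N}\End\,L_\lambda$, and each summand is a direct sum of modules $L_{2m}$ under $\ad$. So it suffices to check (2) for $f=\sum\phi(1_\mu)e^\mu$, where $\phi:\End\,L_\lambda\to L_{2m}$ is a homomorphism.

The component of $\phi(x)$ of weight $2m$ has the form $\Tr(\Phi x)\,l_{2m}$, for some $\Phi\in\End\,L_\lambda$ that lowers weights by $2m$. This component vanishes when $x$ is replaced by $F\ad x=[F,xK]$. Hence $\Phi$ commutes with $F$, and so $\Phi=cF^{(m)}$ for a scalar $c$. By \eqref{div} and Lemma \ref{A}(1),
$$E^{(m)}.f=\prod_{j=1}^m(1-q^{2j}y)\cdot g\,l_{2m},\qquad g=c\sum_{t=m}^\lambda\qb{t}{m}\qb{\lambda+m-t}{m}e^{\lambda-2t}.$$
The substitution $t\mapsto\lambda+m-t$ shows that $sg=y^mg$. Therefore $E^{(m)}.sf=\prod_{j=1}^m(y-q^{2j})\cdot g\,l_{2m}$. As $E^{(m)}$ is injective on $L_{2m}[0]$, we obtain \eqref{product}. By Lemma \ref{A}(2), this is condition (2).
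\end{proof}

\begin{lemma}\label{span}
Let $\fg=\fsl$, let $V$ be integrable, and suppose that $f=\sum_{|\mu|\le N}v_\mu e^\mu$ satisfies (1)--(3). Then the submodule $\sum_\mu\dU.v_\mu$ is spanned over $\bA$ by $D_N$ elements.
\end{lemma}

\begin{proof}
Put $v=v_N$. The extreme coefficients of $\prod_{j=1}^n(1-q^{2j}y)$ are units. So in any nonzero multiple of this polynomial, the highest and lowest exponents differ by at least $2n$. By (3), $E^{(n)}.f=0$ for $n>N$, and in particular $E^{(n)}.v=0$ for $n>N$.

It follows that $\dU.v$ is spanned by the vectors $F^{(b)}E^{(a)}.v$ with $a\le N$. Its weights are thus at most $2N$, and by (L4) they are at least $-2N$. Hence $F^{(b)}.v=0$ for $b>N$. For such $b$, (L2) gives
$$0=E^{(a)}F^{(b)}.v=F^{(b)}E^{(a)}.v+\sum_{t\ge1}\qb{a-b}{t}F^{(b-t)}E^{(a-t)}.v.$$
By induction on $b$, the module $\dU.v$ is spanned by the $(N+1)^2$ vectors $F^{(b)}E^{(a)}.v$ with $a,b\le N$. This settles the case $N=0$.

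By (3), the expression $\frac{1-y}{1-q^{2n}y}E^{(n)}.f$ is a Laurent polynomial. Its exponents are at most $N$, and its coefficient of $e^N$ is $q^{-2n}E^{(n)}.v$. Comparing coefficients of $e^N$ in (2), we find
$$v_{-N}=\sum_{n\ge0}(-q)^{-n}F^{(n)}E^{(n)}.v\ \in\ \dU.v.$$
So the image of $f$ in $O(H)\otimes(V/\dU.v)$ involves only exponents with $|\mu|\le N-1$. It still satisfies (1)--(3), and induction on $N$ finishes the proof.
\end{proof}

\begin{lemma}\label{rankone}
Let $\fg=\fsl$ and let $V$ be integrable. A bounded equivariant map $\phi:\dU\to V$ is regular if and only if $\Res\,\phi$ is a Laurent polynomial satisfying (1)--(3).
\end{lemma}

\begin{proof}
One direction is Lemma \ref{necessary}. For the other, suppose that $\Res\,\phi=\sum_{|\mu|\le N}v_\mu e^\mu$ satisfies (1)--(3). By Lemma \ref{necessary}, so does $\sum_{|\mu|\le N}(1_\mu,v_\mu)e^\mu$, whose coefficients lie in the integrable module $S_N\oplus V$. Let $M\subseteq S_N\oplus V$ be the $\dU$-submodule generated by these coefficients.

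By Lemma \ref{span}, there is a surjection $\bA^{D_N}\to M$. By Proposition \ref{free}, the $1_\mu$ generate $S_N$ under $\ad$, so the projection $M\to S_N$ is also onto. The composite $\bA^{D_N}\to S_N$ is a surjection between free modules of the same finite rank, so it is bijective. Hence $M\to S_N$ is an isomorphism, and $M$ is the graph of a homomorphism $S_N\to V$ with $1_\mu\mapsto v_\mu$.

Composing this homomorphism with $\dU\to S_N$ gives a regular equivariant map with the same restriction as $\phi$. By Corollary \ref{extend}, the two maps are equal.
\end{proof}

We return to a general root datum. Let $\dU_i\subseteq\dU$ be the subalgebra spanned by all the $F_i^{(b)}1_\mu E_i^{(a)}$, and put
$$\wt_i\,\phi=\{\mu\in P\mid\phi(\dU_i1_\mu\dU_i)\ne0\}\subseteq\wt\,\phi.$$
The next lemma lets us pass from $\wt_i\,\phi$ back to $\wt\,\phi$.

\begin{lemma}\label{serre}
Let $\phi$ be equivariant, and let $\mu\in\wt\,\phi\setminus\wt_i\,\phi$. Then $\mu+n\alpha_j+c\alpha_i\in\wt\,\phi$ for some $j\ne i$, $n\ge1$ and $0\le c\le-na_{ij}$.
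\end{lemma}

\begin{proof}
Suppose not. Put $\cK=\cI(P\setminus\wt\,\phi)$ and $\cX=\dU_i1_\mu\dU_i$. Then $\phi$ vanishes on $\cK$ and on $\cX$, and $\cK$ contains all the idempotents $1_{\mu+n\alpha_j+c\alpha_i}$ listed in the lemma. We will show that $\phi(\dU1_\mu\dU)=0$, which contradicts $\mu\in\wt\,\phi$.

Let $j\ne i$ and $n\ge1$. By (L2) and (L3),
$$E_j^{(n)}F_i^{(b)}E_i^{(a)}1_\mu=\sum_c\gamma_c\,F_i^{(b)}E_i^{(a-c)}\,1_{\mu+n\alpha_j+c\alpha_i}\,E_j^{(n)}E_i^{(c)}\ \in\ \cK.$$
In the same way, $1_\mu F_i^{(b)}E_i^{(a)}F_j^{(n)}\in\cK$. Thus $E_j^{(n)}\cX\subseteq\cK$ and $\cX F_j^{(n)}\subseteq\cK$. Multiplication by $E_i^{(n)}$ or $F_i^{(n)}$ preserves $\cX$. So
\begin{equation}\label{stable}
U^+\cX\subseteq\cX+\cK,\qquad\cX U^-\subseteq\cX+\cK.
\end{equation}
Since $\dU1_\mu\dU=U^-U^+1_\mu U^-U^+\subseteq U^-\cX U^++\cK$, it is enough to show that $\phi(U^-\cX U^+)=0$. We do this in two steps.

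First we show that $\phi(\cX u)=0$ for all monomials $u\in U^+$, by induction on the height of $u$. Write $u=u'E_j^{(n)}$, with $n\ge1$ and $j$ arbitrary, and let $x\in\cX$ be homogeneous. By the induction hypothesis, equivariance and \eqref{addiv},
$$0=E_j^{(n)}.\phi(xu')=\sum_{a+b=n}c_{ab}\,\phi\big(E_j^{(a)}x\cdot u'E_j^{(b)}\big).$$
We have $E_j^{(a)}x\in\cX+\cK$ by \eqref{stable}, so the terms with $b<n$ vanish by induction. The remaining term is a unit times $\phi(xu)$. Hence $\phi(xu)=0$.

Next we show that $\phi(u\cX U^+)=0$ for all monomials $u\in U^-$, again by induction on height. Write $u=F_j^{(n)}u'$ with $n\ge1$, and let $x\in\cX U^+$ be homogeneous. Then
$$0=F_j^{(n)}.\phi(u'x)=\sum_{a+b=n}c_{ab}\,\phi\big(F_j^{(a)}u'\cdot xF_j^{(b)}\big).$$
By (L1) and \eqref{stable}, $xF_j^{(b)}\in\cX\dU=\cX U^-U^+\subseteq\cX U^++\cK$. So the terms with $a<n$ vanish by induction, and $\phi(ux)=0$.
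\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:\dU\to V$ be bounded and equivariant, and put $f=\Res\,\phi$. By Corollary \ref{extend}, it is enough to prove that $\phi$ is regular if and only if $f$ lies in $O(H,V)$ and satisfies (2) and (3). The statement about finite type then follows from Proposition \ref{finite}.

Fix $i$. As in \cite{Ba}, we split $f$ along $i$-strings. Identify an $i$-string $\beta$ with the set of even or of odd integers by $\mu\mapsto\mu(h_i)$. There is a ring homomorphism $\iota_\beta$ from the algebra $\dU$ of $\fsl$ to $\dU_i$, given by
$$q\mapsto q_i,\qquad F^{(b)}1_{\mu(h_i)}E^{(a)}\mapsto F_i^{(b)}1_\mu E_i^{(a)}\quad(\mu\in\beta),$$
and by zero on the part of the other parity. By \eqref{adgen}, it intertwines the adjoint actions of $E^{(n)},F^{(n)}$ with those of $E_i^{(n)},F_i^{(n)}$. So $\phi_\beta=\phi\circ\iota_\beta$ is an equivariant map to $V_i=\bigoplus_{n\in\bZ}V[n\alpha_i]$, which is an integrable module for $\fsl$ with parameter $q_i$. We have
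$$\Res\,\phi_\beta=f_\beta,\qquad\wt\,\phi_\beta=\wt_i\,\phi\cap\beta.$$
In particular, $\phi_\beta$ is bounded. By Lemma \ref{rankone}, the set $\wt_i\,\phi\cap\beta$ is finite if and only if $f_\beta$ is a Laurent polynomial satisfying (2) and (3) for the index $i$.

If $\phi$ is regular, all these sets are finite, so the conditions are necessary.

Conversely, assume the conditions, so that every $\wt_i\,\phi\cap\beta$ is finite. We must show that $\wt\,\phi\cap\beta$ is finite. For $i$-strings, write $\beta'\succ\beta$ if $\beta'=\beta+\sum_{j\ne i}n_j\alpha_j$ with all $n_j\ge0$ and some $n_j>0$. Let $t(\beta)$ be the number of strings $\beta'\succ\beta$ that meet $\wt\,\phi$. It is finite because $\wt\,\phi$ is bounded, and we use induction on it.

Each string $\beta'$ counted by $t(\beta)$ has $t(\beta')<t(\beta)$. So the set $\Gamma$ of elements of $\wt\,\phi$ lying on strings $\beta'\succ\beta$ is finite. By Lemma \ref{serre}, an element of $\wt\,\phi\cap\beta$ either lies in the finite set $\wt_i\,\phi\cap\beta$, or has the form
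$$\nu-n\alpha_j-c\alpha_i,\qquad\nu\in\Gamma,\quad j\ne i,\quad n\ge1,\quad0\le c\le-na_{ij}.$$
Here $\nu$ and $\beta$ determine $j$ and $n$, which leaves finitely many values of $c$. Hence $\wt\,\phi\cap\beta$ is finite. This holds for all $i$ and $\beta$, so $\phi$ is regular.
\end{proof}

We finish with two special cases and a remark on the hypotheses. The first case sharpens Theorem \ref{old} within its own range. The coprimality argument is the one used for Zhelobenko operators in \cite[Proposition 4]{KNV}.

\begin{corollary}\label{redundant}
Let $k$ be a field. If $q$ is not a root of unity, then the image of $\Res$ is described by (1) and (2) alone. If $q$ is a root of unity, this fails already for $\fsl$.
\end{corollary}

\begin{proof}
The second claim is Example \ref{example}. For the first, we may work on one string and assume that $\fg=\fsl$. Integrable modules are then direct sums of the $L_\lambda$ \cite[Chapter 2]{J}, so we may assume that $V=L_{2m}$. By Lemma \ref{A}, condition (2) reads
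$$\prod_{j=1}^m(1-q^{2j}y)\cdot sf=\prod_{j=1}^m(y-q^{2j})\cdot f.$$
The two products are coprime, so the first one divides $f$. Since $E^{(n)}.f=0$ for $n>m$, condition (3) follows.
\end{proof}

\begin{corollary}\label{classical}
Let $G$ be a split reductive group over a commutative ring $k$, with split maximal torus $H$, and let $V$ be any $G$-module. Then restriction embeds $(k[G]\otimes V)^G$ in $k[H]\otimes V$. The image is the set of $W$-equivariant $f\in k[H]\otimes V[0]$ such that $(1-e^{\alpha_i})^n$ divides $E_i^{(n)}.f$ for all $i$ and $n$.
\end{corollary}

\begin{proof}
Take $q=1$, so that $O_q(G)=k[G]$ by \cite{L2}. A $G$-module is an integrable module, on which the root subgroups of $\pm\alpha_i$ act by $\exp(cE_i)=\sum c^nE_i^{(n)}$ and $\exp(cF_i)=\sum c^nF_i^{(n)}$. These subgroups and $H$ generate $G$, so $G$-invariance is equivariance in our sense.

It remains to identify condition (2). At $q=1$ we have $\cA_i=\sum_n(-1)^nF_i^{(n)}E_i^{(n)}$. The reflection $s_i$ is represented by $n_i=\exp(E_i)\exp(-F_i)\exp(E_i)$. For $v\in V[0]$, the weight zero component of the equation $\exp(-E_i)n_i.v=\exp(-F_i)\exp(E_i).v$ is $n_i.v=\cA_iv$. So (2) is $W$-equivariance.
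\end{proof}

For $V=k$, Corollary \ref{classical} recovers the split case of \cite{Le}.

\begin{remark}
Assuming that $V$ is integrable loses nothing. Let $\phi$ be a regular equivariant map to an arbitrary module, let $x$ be homogeneous, and let $X$ be $E_i$ or $F_i$. Then $\phi$ kills $X^{(a)}xX^{(b)}$ once $a+b$ is large. By \eqref{addiv}, the image of $\phi$ is an integrable submodule.

Boundedness, which only matters in infinite type, cannot be dropped. Take $k=\bC$, $q=1$ and $\fg=\widehat{\mathfrak{sl}}_2$. For $a\in\bC^\times$, let $M_a=(\bC^2\otimes\bC^2)[t,t^{-1}]$ be the loop module on which $X\otimes t^n$ acts by $t^n(X\otimes1+a^n\,1\otimes X)$. The trace $\phi_a(x)=\Tr|_{M_a}(x)$ is an equivariant map to the trivial module, and $\wt\,\phi_a$ meets every string in a finite set. The restriction $\Res\,\phi_a$ is the character of $M_a$, which does not depend on $a$. However, if $\alpha$ and $h$ are the positive root and coroot of $\fsl$, then
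$$\phi_a\big((h\otimes t)(h\otimes t^{-1})1_\alpha\big)=(1+a)(1+a^{-1}).$$
So $\Res$ is not injective on such maps.
\end{remark}

\end{document}
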